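\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On radial solutions for planar Liouville systems of Toda-type:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The construction of non-topological Chern--Simons vortices leads to the planar system
\[
(P)_\tau\quad
\begin{cases}
-\Delta v_1=|x|^{2N}e^{v_1}-\tau e^{v_2},\\
-\Delta v_2=e^{v_2}-\tau|x|^{2N}e^{v_1},\\
\beta_1=\frac1{2\pi}\int_{\rr^2}|x|^{2N}e^{v_1},\quad \beta_2=\frac1{2\pi}\int_{\rr^2}e^{v_2},
\end{cases}
\]
with $N>0$ and $0<\tau<1$. A theorem of Poliakovsky and Tarantello states that, for $\tau\ne\frac12$, a radial solution exists if and only if $(\beta_1,\beta_2)$ lies on an explicit open arc of an ellipse.

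We give a short, elementary proof of the ``only if'' part for all $\tau$, and of the ``if'' part for $\tau$ up to an explicit threshold in $(\frac12,\frac1{\sqrt2})$. We also prove that the ``if'' part is \emph{false} for every $\tau$ above the threshold. The theorem is thus established in exactly the range in which it holds.
\end{abstract}

\section{Introduction}

Liouville systems with a singular source arise as scaling limits of the vortex equations of self-dual Chern--Simons theories \cite{dunne,gud}. The masses $(\beta_1,\beta_2)$ of an entire solution, its \emph{flux pair}, describe the energy of the corresponding vortex, so one wants to know which pairs occur. For cooperative couplings the radial problem is well understood, see \cite{csw,lz}. The coupling in $(P)_\tau$ is competitive. At $\tau=\frac12$ it gives the integrable Toda system, for which the classification in \cite{lwy} (see also \cite{jw}) leaves the single pair $\beta_1=\beta_2=4(N+2)$.

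The other values of $\tau$ were studied by Poliakovsky and Tarantello \cite{pt}. Their main result, \cite[Theorem 4.12]{pt}, identifies the flux pairs of radial solutions with an explicit arc. Their existence proof is a blow-up analysis. It uses a Harnack inequality, the Alexandrov--Bol inequality, mass quantization and classification for the singular Liouville equation, and a Kelvin transform. Their non-existence proof compares two cubic auxiliary functions. We know of no other proof.

The purpose of this paper is to replace both parts by short arguments which need only the basic theory of ordinary differential equations. Non-existence follows from one identity of Sturm type, \eqref{key} below, which treats $\tau<\frac12$, $\tau=\frac12$ and $\tau>\frac12$ together. For existence we observe that, as the initial data degenerate, the partial masses follow horizontal and vertical chords of an ellipse.

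The second argument also shows that \emph{the theorem cannot be proved as stated, because it fails for large $\tau$}. The limits computed in \cite{pt} are correct as long as at most three chords occur. Above a threshold $\tau_1^{(2)}$ there are more, and part of the stated arc is not attained. We prove the necessity statement in full, prove the sufficiency statement for $\tau\le\tau_1^{(2)}$, and disprove it for all $\tau>\tau_1^{(2)}$. In the last range we find the correct limits, but we do not determine the exact set of flux pairs. We make no claim about non-radial solutions.

From \cite{pt} we take the shooting approach, the logarithmic variable, the Pohozaev identity and the function $H$ of Section 4, together with the formula for $H'$. Everything we use is proved below. Reflections across the Pohozaev ellipse are familiar from the study of local masses of Toda systems \cite{lwyz}. The recurrence \eqref{rec} appears in the work of Battaglia and Pistoia \cite{bp}, who construct towers of bubbles with these masses on bounded domains. Following a chain of heteroclinic orbits is a classical device in dynamical systems, see e.g.\ \cite{bog}.

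\section{Preliminaries and Statement of the Main Results}

Fix $N>0$ and $\tau\in(0,1)$, and let $S_\tau$ be the set of flux pairs $\beta=(\beta_1,\beta_2)$ of classical radial solutions of $(P)_\tau$. Put $m=2(N+1)$, $n=2$, and
\begin{gather*}
Q(f,g)=mf+ng-\tfrac12(f^2-2\tau fg+g^2),\\
A=\partial_fQ=m-f+\tau g,\qquad B=\partial_gQ=n-g+\tau f .
\end{gather*}
The polynomial $Q$ is strictly concave, and $\mathcal E=\{Q=0\}$ is an ellipse through the origin with outer normal $-(A,B)$. Hence
\[
\Gamma=\{p\in\mathcal E:\ A(p)<0,\ B(p)<0\}
\]
is the open arc running from the highest point of $\mathcal E$ to the rightmost one. These two points have abscissae
\[
\underline\beta_1=\frac{2(N+1+\tau+\tau\sqrt D)}{1-\tau^2},\qquad
\overline\beta_1=\frac{2(N+1+\tau+\sqrt D)}{1-\tau^2},
\]
where $D=(N+1)^2+2\tau(N+1)+1$. We shall use repeatedly that
\begin{equation}\label{graph}
\overline\Gamma\ \text{ is the graph of a strictly decreasing function on }[\underline\beta_1,\overline\beta_1].
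\end{equation}
This function is called $\varphi_1^+$ in \cite{pt}. In the notation of that paper, we also set
\[
\beta_1^*=2m+4\tau n,\qquad \beta_2^*=2n+4\tau m,\qquad
\beta_1^{**}=2\tau\beta_2^*,\qquad \beta_2^{**}=2\tau\beta_1^*,
\]
\[
\psi_1=(1-4\tau^2)+4\tau(1-2\tau^2)(N+1),\qquad
\psi_2=(1-4\tau^2)(N+1)+4\tau(1-2\tau^2).
\]
Both $\psi_i$ are positive on $(0,\frac12]$ and negative on $[\frac1{\sqrt2},1)$. In between they are strictly decreasing, with $\psi_2<\psi_1$. So each $\psi_i$ has a single zero $\tau_1^{(i)}$ in $(0,1)$, and
\[
\tfrac12<\tau_1^{(2)}<\tau_1^{(1)}<\tfrac1{\sqrt2}.
\]
For $\tau\neq\frac12$ define $\Gamma_\tau=\{\beta\in\Gamma:\ \beta_1^-<\beta_1<\beta_1^+\}$, where
\begin{equation}\label{cases}
(\beta_1^-,\beta_1^+)=
\begin{cases}
(\max\{2m,\beta_1^{**}\},\ \beta_1^*), & 0<\tau<\frac12,\\[2pt]
(\beta_1^*,\ \beta_1^{**}), & \frac12<\tau\le\tau_1^{(2)},\\[2pt]
(\underline\beta_1,\ \beta_1^{**}), & \tau_1^{(2)}<\tau<\tau_1^{(1)},\\[2pt]
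(\underline\beta_1,\ \overline\beta_1), & \tau_1^{(1)}\le\tau<1.
\end{cases}
\end{equation}
(In \cite{pt} the value $\tau=\tau_1^{(2)}$ is placed in the third line. This makes no difference, since $\beta_1^*=\underline\beta_1$ there by Lemma \ref{paths}.)

The assertion of \cite[Theorem 4.12]{pt} is that $S_\tau=\Gamma_\tau$ for every $\tau\ne\frac12$. We prove the following.

\begin{theo}\label{main}
Let $N>0$ and $\tau\in(0,1)$, $\tau\ne\frac12$.
\begin{itemize}
\item[(i)] $S_\tau\subset\Gamma_\tau$.
\item[(ii)] If $\tau\le\tau_1^{(2)}$, then $S_\tau=\Gamma_\tau$.
\item[(iii)] If $\tau>\tau_1^{(2)}$, then $\Gamma_\tau\setminus S_\tau$ contains a non-empty open arc.
\end{itemize}
\end{theo}

This will follow from two results, both valid for all $\tau\in(0,1)$. The first gives the necessary conditions.

\begin{theo}\label{sign}
Every $\beta\in S_\tau$ lies on $\Gamma$ and satisfies
\[
\sgn(\beta_1-\beta_1^*)=\sgn(\beta_2-\beta_2^*)=\sgn(2\tau-1).
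\]
\end{theo}

For $\tau=\frac12$ this recovers the Toda value $\beta_1=\beta_2=4(N+2)$ for radial solutions.

To state the second result we draw two polygonal paths. The \emph{first path} starts at the origin and moves along chords of $\mathcal E$, alternately to the right and upwards, beginning to the right. It stops as soon as it reaches $\overline\Gamma$, at a point $E_1$. The \emph{second path} is defined in the same way but begins upwards, and it stops at a point $E_2$. Lemma \ref{paths} shows that both are well defined and finite.

\begin{theo}\label{curve}
There is a continuous map $\beta:[0,1]\to\overline\Gamma$ such that
\[
\beta\big((0,1)\big)=S_\tau,\qquad \beta(0)=E_1,\qquad \beta(1)=E_2 .
\]
\end{theo}

\section{Some Useful Facts}

For a radial solution of $(P)_\tau$, let $r=|x|=e^t$ and
\[
a=r^me^{v_1},\qquad b=r^ne^{v_2},\qquad f=\int_{-\infty}^ta,\qquad g=\int_{-\infty}^tb .
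\]
Primes will denote derivatives in $t$. One integration of the equations gives $v_1'=-f+\tau g$ and $v_2'=-g+\tau f$. So $z=(f,g,a,b)$ solves
\begin{equation}\label{ode}
f'=a,\qquad g'=b,\qquad a'=a\,A(f,g),\qquad b'=b\,B(f,g),
\end{equation}
and the flux pair is $(f,g)(+\infty)$. System \eqref{ode} preserves the signs of $a$ and $b$, and it conserves $a+b-Q(f,g)$. The compact set
\[
K=\{(f,g,a,b):\ a\ge0,\ b\ge0,\ a+b=Q(f,g)\}
\]
is therefore invariant, and the flow on it is defined for all times.

\begin{lemma}\label{limit}
As $t\to+\infty$, every orbit in $K$ tends to a point $(p,0,0)$ with $p\in\mathcal E$. If $a,b>0$ along the orbit, then $p\in\Gamma$.
\end{lemma}

\begin{proof}
The functions $f,g$ are non-decreasing and bounded, so $(f,g)$ has a limit $p=(p_1,p_2)$. The function $a+b$ is integrable and tends to $Q(p)$. Hence $Q(p)=0$ and $a,b\to0$.

Let $a,b>0$. Then $A(p)\le0$ and $B(p)\le0$, since otherwise $a$ or $b$ would grow exponentially. Suppose that $A(p)=0$. As $\nabla Q\ne0$ on $\mathcal E$, we have $B(p)<0$, so $b$ and $p_2-g$ decay exponentially. Then
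\[
(\log a)'=A(f,g)-A(p)\ge-\tau(p_2-g)
\]
keeps $\log a$ bounded below as $t\to+\infty$, which contradicts $a\to0$. Thus $A(p)<0$, and likewise $B(p)<0$.
\end{proof}

Next we parametrize the radial solutions in a way that includes the two degenerate cases.

\begin{lemma}\label{shoot}
There are solutions $z_s:\rr\to K$ of \eqref{ode}, $s\in[0,1]$, with $z_s(-\infty)=0$ and $z_s(0)$ continuous in $s$, such that:
\begin{itemize}
\item[(i)] $a>0$, $b\equiv0$ for $s=0$, and $a\equiv0$, $b>0$ for $s=1$;
\item[(ii)] $a,b>0$ for $0<s<1$, and the corresponding limits $\beta(s):=(f,g)(+\infty)$ form the set $S_\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a=(1-s)r^me^{w_1}$ and $b=s\,r^ne^{w_2}$, and consider the equations
\[
w_1(r)=-\int_0^r\log\frac r\xi\,(a-\tau b)(\xi)\,\frac{d\xi}\xi,\qquad
w_2(r)=-\int_0^r\log\frac r\xi\,(b-\tau a)(\xi)\,\frac{d\xi}\xi .
\]
For small $r_0$, the right-hand sides define a contraction of the unit ball of $C([0,r_0])^2$, uniformly in $s\in[0,1]$. The fixed point depends continuously on $s$. It yields a solution $z_s$ of \eqref{ode} for $t\le\log r_0$, with $z_s(-\infty)=0$. By the conservation law $z_s$ lies in $K$. So it extends to all of $\rr$, and $z_s(0)$ is continuous in $s$.

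For $0<s<1$, the functions $v_1=\log a-mt$ and $v_2=\log b-nt$ form the unique radial solution with $e^{v_1(0)}=1-s$ and $e^{v_2(0)}=s$. Conversely, the scaling
\[
(v_1,v_2)\mapsto\big(v_1(\lambda r)+m\log\lambda,\ v_2(\lambda r)+n\log\lambda\big)
\]
preserves $(P)_\tau$ and the flux pair. A suitable $\lambda>0$ brings any radial solution to one with $e^{v_1(0)}+e^{v_2(0)}=1$.
\end{proof}

It remains to locate the points $E_1$ and $E_2$. This is plane geometry.

\begin{lemma}\label{paths}
Both paths reach $\overline\Gamma$ after finitely many chords. Moreover:
\begin{itemize}
\item[(i)] We have
\[
E_1=(\max\{2m,\beta_1^{**}\},\beta_2^*)\ \text{ if }\tau\le\tau_1^{(1)},\qquad
E_2=(\beta_1^*,\max\{2n,\beta_2^{**}\})\ \text{ if }\tau\le\tau_1^{(2)}.
\]
For $\tau>\frac12$ the two maxima equal $\beta_1^{**}$ and $\beta_2^{**}$. For $\tau=\tau_1^{(2)}$, $E_2$ is the highest point of $\mathcal E$.
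\item[(ii)] At least one of $E_1,E_2$ lies on the open arc $\Gamma$. If $\tau_1^{(2)}<\tau<\tau_1^{(1)}$, both do.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\in\mathcal E$ we have $Q(p_1+h,p_2)=hA(p)-h^2/2$. So if $A(p)>0$, there is a chord from $p$ to the right, of length $2A(p)$, and it changes $(A,B)$ into $(-A,B+2\tau A)$. The same holds for vertical chords, with $A$ and $B$ exchanged. Define
\begin{equation}\label{rec}
d_0=-n,\qquad d_1=m,\qquad d_{j+1}=2\tau d_j-d_{j-1}.
\end{equation}
By induction, the $j$-th chord of the first path has length $2d_j$. At its end, the derivative of $Q$ is $-d_j<0$ in the direction of the chord and $d_{j+1}$ in the other coordinate direction. Thus the path stops at the first $j\ge1$ with $d_{j+1}\le0$, and it ends on $\Gamma$ unless $d_{j+1}=0$. The second path is described in the same way by the sequence $\tilde d_j$ obtained by exchanging $m$ and $n$.

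Write $\tau=\cos\theta$ with $0<\theta<\frac\pi2$. Since $m>n>0$, there are $\rho>0$ and $\sigma\in(0,\theta/2)$ with $n=\rho\sin\sigma$ and $m=\rho\sin(\theta-\sigma)$. Then
\[
d_j=\rho\sin(j\theta-\sigma),\qquad \tilde d_j=\rho\sin((j-1)\theta+\sigma).
\]
Each path stops when the angle first reaches or exceeds $\pi$, so both are finite.

(i) From \eqref{rec},
\[
2d_2=\beta_2^*,\qquad 2d_3=\beta_1^{**}-2m,\qquad d_4=-2\psi_1 .
\]
If $\tau\le\tau_1^{(1)}$, then $d_4\le0$. The first path then stops at $(2m,\beta_2^*)$ if $d_3\le0$, and at $(\beta_1^{**},\beta_2^*)$ if $d_3>0$. The latter holds for $\tau>\frac12$, because $d_3=(4\tau^2-1)m+2\tau n$. The second path is symmetric, with $\tilde d_4=-2\psi_2$. In particular $A(E_2)=\tilde d_4=0$ when $\tau=\tau_1^{(2)}$.

(ii) If neither path ended on $\Gamma$, we would have $k\theta-\sigma=\pi=l\theta+\sigma$ for some integers $k,l$. This is impossible, since $0<2\sigma<\theta$.

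Now let $\tau_1^{(2)}<\tau<\tau_1^{(1)}$. Then $d_1,d_2,d_3>0>d_4$, so $E_1\in\Gamma$. Also $\tilde d_1,\dots,\tilde d_4>0$, while $\frac\pi4<\theta<\frac\pi3$ gives $\tilde d_5=\rho\sin(4\theta+\sigma)<0$. So $E_2\in\Gamma$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{sign}]
Let $\beta=\beta(s)$ with $0<s<1$, and let $z_s=(f,g,a,b)$. By Lemma \ref{limit}, $\beta\in\Gamma$. We treat $\beta_1$; the proof for $\beta_2$ is the same with the components exchanged. Set
\[
H=a+\tfrac12f(f-\beta_1^*),\qquad u=\tau f-\tfrac12g,\qquad c=A+u .
\]
Since $H(+\infty)=\frac12\beta_1(\beta_1-\beta_1^*)$, we must show that $H(+\infty)$ has the sign of $2\tau-1$.

From \eqref{ode} and from $a+b=Q$ we get, respectively,
\begin{equation}\label{H}
H'=\tau a\,(g-2n),\qquad H+b=u\,(g-2n).
\end{equation}
Consequently $H$ solves a linear equation:
\[
H''=AH'+\tau ab=cH'-\tau aH .
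\]
As $c'+\tau a=(2\tau-1)(a+\frac b2)$, this can be written as
\begin{equation}\label{key}
(H'-cH)'=(1-2\tau)\big(a+\tfrac b2\big)H .
\end{equation}

At $-\infty$ the functions $H$ and $H'$ vanish and $c$ is bounded. The function $g$ increases strictly from $0$. So by \eqref{H}, $H$ decreases strictly while $g\le2n$, and increases strictly afterwards. Let $T$ be the zero of $H$ in $\rr$ if there is one, and $T=+\infty$ otherwise. Then $H<0$ on $(-\infty,T)$, and integrating \eqref{key} gives
\[
\sgn\,(H'-cH)(T)=\sgn(2\tau-1).
\]
It remains to check that the left-hand side equals $\sgn H(+\infty)$.

If $T<+\infty$, then $g(T)>2n$. Hence $(H'-cH)(T)=H'(T)>0$, and also $H(+\infty)>0$.

If $T=+\infty$, evaluate all functions at $+\infty$, where $H\le0$, $H'=b=0$ and $A,B<0$. Since $g-2n=2(u-B)$, \eqref{H} gives $2u(u-B)=H\le0$, which forces $u\le0$. Hence $c<0$, and $H'-cH=|c|H$ has the sign of $H$.
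\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Extend the map $\beta$ of Lemma \ref{shoot} by $\beta(0)=E_1$ and $\beta(1)=E_2$. Let $s_k\in(0,1)$ tend to $s\in[0,1]$. We have to prove that $\beta(s_k)\to\beta(s)$. Write $z_{s_k}=(f_k,g_k,a_k,b_k)$ and
\[
\Lambda=\{z\in K:\ \dist(z,z_{s_k}(\rr))\to0\ \text{ as }k\to\infty\}.
\]
This set contains $z_s(0)$, is closed, and is invariant because the flow is continuous. So it contains the forward limit of each of its points. We say that $p\in\mathcal E$ is \emph{approached} if $(p,0,0)\in\Lambda$. This means that $z_{s_k}(t_k)\to(p,0,0)$ for some times $t_k$.

\medskip
\noindent\textbf{Claim 1.} \emph{If $p\in\overline\Gamma$ is approached, then $\beta(s_k)\to p$.}

Since $f_k$ and $g_k$ increase, any accumulation point $q\in\overline\Gamma$ of $\beta(s_k)$ satisfies $q_1\ge p_1$ and $q_2\ge p_2$. By \eqref{graph}, $q=p$.

\medskip
\noindent\textbf{Claim 2.} \emph{If $p$ is approached and $A(p)<0<B(p)$, then the upper end of the vertical chord from $p$ is approached. The same holds for the horizontal chord if $B(p)<0<A(p)$.}

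By symmetry we consider the first case. Fix $0<\varepsilon<\min\{-A(p),B(p)\}$. Since $B(\beta(s_k))<0$,
\[
g_k(+\infty)>n+\tau f_k(t_k)\longrightarrow p_2+B(p).
\]
So for large $k$ there is $t_k'>t_k$ with $g_k(t_k')=p_2+\varepsilon$. On $[t_k,t_k']$ we have
\[
A(f_k,g_k)\le m-f_k(t_k)+\tau(p_2+\varepsilon)\longrightarrow A(p)+\tau\varepsilon<0 .
\]
Thus, for some $\delta>0$ and all large $k$, the function $a_k+\delta f_k$ is non-increasing on this interval, and
\[
a_k(t_k')+\delta\big(f_k(t_k')-f_k(t_k)\big)\le a_k(t_k)\longrightarrow0 .
\]
Both terms on the left are non-negative. It follows that $z_{s_k}(t_k')$ converges to
\[
\big(p_1,\ p_2+\varepsilon,\ 0,\ Q(p_1,p_2+\varepsilon)\big),
\]
which therefore lies in $\Lambda$. Along the orbit of this point, $a\equiv0$, $f\equiv p_1$ and $g$ increases. By Lemma \ref{limit}, $(f,g)$ tends to the point of $\mathcal E$ above $p$. This proves Claim 2.

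\medskip
Now we conclude. If $0<s<1$, then $\beta(s)$ is approached, since $(\beta(s),0,0)$ is the forward limit of $z_s(0)$. So Claim 1 applies.

If $s=0$, then $g\equiv0$ and $f>0$ along $z_0$. Hence $(2m,0)$, the end of the first chord of the first path, is approached. By Claim 2 so is every later vertex, up to $E_1$. Claim 1 then gives $\beta(s_k)\to E_1$. The case $s=1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\beta\in S_\tau$. By Theorem \ref{sign}, $\beta\in\Gamma$, so $\underline\beta_1<\beta_1<\overline\beta_1$, and $\beta_1-\beta_1^*$ has the sign of $2\tau-1$. If $\tau\le\tau_1^{(1)}$, the point $E_1\in\overline\Gamma$ has height $\beta_2^*$ by Lemma \ref{paths}(i). By \eqref{graph}, the condition on $\beta_2$ in Theorem \ref{sign} then says that $\beta_1-\max\{2m,\beta_1^{**}\}$ has the sign of $1-2\tau$. These inequalities cover all four lines of \eqref{cases}.

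(ii) For $\tau\le\tau_1^{(2)}$, Lemma \ref{paths}(i) shows that $\beta_1^-$ and $\beta_1^+$ are the abscissae of $E_1$ and $E_2$, in some order. Theorem \ref{curve} and the intermediate value theorem give $\Gamma_\tau\subset S_\tau$.

(iii) By Theorem \ref{curve} the set $S_\tau\cup\{E_1,E_2\}$ is compact, and $S_\tau$ contains no endpoint of $\Gamma$. So it suffices to find a common endpoint of $\Gamma$ and $\Gamma_\tau$ which differs from $E_1$ and $E_2$: a neighbourhood of it will miss $S_\tau$.

If $\tau_1^{(2)}<\tau<\tau_1^{(1)}$, then $E_1,E_2\in\Gamma$ by Lemma \ref{paths}(ii), and $\Gamma_\tau$ is the arc between the highest point of $\mathcal E$ and $E_1$. We take the highest point.

If $\tau\ge\tau_1^{(1)}$, then $\Gamma_\tau=\Gamma$. By the same lemma, at least one of the two endpoints of $\Gamma$ differs from both $E_1$ and $E_2$.
\end{proof}

\begin{remark}
Take $N=1$ and $\tau=\frac34$. The two paths have vertices
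\begin{gather*}
(0,0),\ (8,0),\ (8,16),\ (24,16),\ (24,24),\\
(0,0),\ (0,4),\ (14,4),\ (14,21),\ (\tfrac{51}2,21),\ (\tfrac{51}2,\tfrac{85}4).
\end{gather*}
Here $(A,B)=(-2,-4)$ at $E_1$ and $(A,B)=(-\frac{89}{16},-\frac18)$ at $E_2$. Hence $S_\tau$ stays away from both ends of $\Gamma$, although $\Gamma_\tau=\Gamma$.
\end{remark}

\begin{remark}
The error in \cite{pt} lies in Claim 3 of the proof of Theorem 4.16. There the mass of the rescaled first component outside the disc of radius $R$ is bounded below by a fixed positive number, for all late terms of a blow-up sequence and for \emph{all} large $R$. For any one term, however, this mass tends to zero as $R\to\infty$. The estimate thereby excludes a further bubble of the second component, which is the fourth chord of the first path.
\end{remark}

\begin{remark}
For $\tau>\tau_1^{(2)}$, Theorems \ref{main}(i) and \ref{curve} still show that $S_\tau$ is a connected subset of $\Gamma_\tau$, and that it contains every point of $\Gamma$ strictly between $E_1$ and $E_2$. In particular the bound $\beta_1<\beta_1^{**}$ remains sharp up to $\tau=\tau_1^{(1)}$. Finding both endpoints of $S_\tau$ for $\tau>\tau_1^{(2)}$ is left open.
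\end{remark}

\begin{thebibliography}{99}

\bibitem{bp} L. Battaglia, A. Pistoia, \emph{A unified approach of blow-up phenomena for two-dimensional singular Liouville systems}, arXiv:1607.00427.

\bibitem{bog} O. I. Bogoyavlensky, \emph{Methods in the Qualitative Theory of Dynamical Systems in Astrophysics and Gas Dynamics}, Springer, 1985.

\bibitem{csw} M. Chipot, I. Shafrir, G. Wolansky, \emph{On the solutions of Liouville systems}, J. Differential Equations 140 (1997), 59--105.

\bibitem{dunne} G. Dunne, \emph{Self-Dual Chern--Simons Theories}, Springer, 1995.

\bibitem{gud} S. B. Gudnason, \emph{Non-Abelian Chern--Simons vortices with generic gauge groups}, Nuclear Phys. B 821 (2009), 151--169.

\bibitem{jw} J. Jost, G. Wang, \emph{Classification of solutions of a Toda system in $\rr^2$}, Int. Math. Res. Not. (2002), 277--290.

\bibitem{lwyz} C.-S. Lin, J. Wei, W. Yang, L. Zhang, \emph{On rank-2 Toda systems with arbitrary singularities: local mass and new estimates}, Anal. PDE 11 (2018), 873--898.

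\bibitem{lwy} C.-S. Lin, J. Wei, D. Ye, \emph{Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources}, Invent. Math. 190 (2012), 169--207.

\bibitem{lz} C.-S. Lin, L. Zhang, \emph{Classification of radial solutions to Liouville systems with singularities}, arXiv:1302.3866.

\bibitem{pt} A. Poliakovsky, G. Tarantello, \emph{On non-topological solutions for planar Liouville systems of Toda-type}, arXiv:1508.00149 (2015); Comm. Math. Phys. 347 (2016), 223--270. All statements and numbers quoted here refer to the arXiv text; the journal text was not consulted.

\end{thebibliography}

\end{document}
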